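\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Bad projections and type]{Bad projections, $\Delta$-points and the type of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Banach space has the diametral local diameter two property (DLD2P) if all its unit vectors are $\Delta$-points; equivalently, if every projection onto a hyperplane has norm at least $2$. We show that such a space contains $\ell_1^n$ uniformly. It is enough that the $\Delta$-points fill one slice of the sphere. The result is quantitative: every space of type $p>1$ admits a projection onto a hyperplane of norm at most $2-\delta$, where $\delta>0$ depends only on $p$ and on the type constant. Two examples of type $2$ show the limits of the theorem. In the first one the $\Delta$-points are weakly dense in the unit ball. In the second one the ball is the closed convex hull of its $\Delta$-points and has nonempty relatively weakly open subsets of arbitrarily small diameter.
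\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Every closed hyperplane of a Banach space is the range of a projection of norm at most $2+\eps$. Ivakhno and Kadets \cite{IK} studied the \emph{spaces with bad projections}, in which the constant $2$ cannot be improved for any hyperplane. That is,
$$
\|I-P\|\ge 2 \quad\text{for every rank one projection } P.
$$
Following \cite{BLR2}, this condition is now called the \emph{diametral local diameter two property} (in short: DLD2P). In the terminology of \cite{AHLP} it says that every unit vector is a \emph{$\Delta$-point}.

The standard examples are the spaces with the Daugavet property, such as $C[0,1]$ and $L_1[0,1]$. By a theorem of Kadets, Shvidkoy, Sirotkin and Werner \cite{KSSW}, all spaces with the Daugavet property contain $\ell_1$. Much less is known about the isomorphic consequences of the DLD2P; we refer to \cite{MPR} for this circle of questions. In particular, there is the problem whether the DLD2P forces any $\ell_1$-structure at all. In this work we solve its local form:
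\begin{quote}
\emph{Does a space with the DLD2P contain $\ell_1^n$ uniformly? Equivalently, is the DLD2P incompatible with nontrivial type?}
\end{quote}

The earlier results do not decide this. The DLD2P excludes the Radon--Nikod\'ym property, but there are spaces of type $2$ which fail that property \cite{PX}. Asymptotically uniformly smooth spaces have no $\Delta$-points \cite{ALMP}. On the other hand, $\ell_2$ has an equivalent norm with a $\Delta$-point \cite{AAL}. So an argument which looks at a single point cannot succeed.

In Section \ref{s:ind} we show that the answer is affirmative. More precisely (Theorem \ref{t:main}), \emph{if all unit vectors in some slice of $B_X$ are $\Delta$-points, then $X$ has trivial type.} The proof produces arbitrarily long finite families of vectors which are independent, in the sense of Rosenthal \cite{Ro}, as functions on the dual ball. Each member of such a family is reached by a finite walk through $\Delta$-points. One step of the walk adds one new sign pattern and nearly preserves the old ones.

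Only a finite precision is needed for a family of a given length. This gives, in Section \ref{s:proj}, a uniform statement (Theorem \ref{t:proj}): \emph{a space of type $p>1$ with constant $T$ admits a projection onto a hyperplane of norm at most $2-\delta(p,T)$.} No assumption on the dimension or on reflexivity is involved. We also obtain a characterization of nontrivial type by projections onto hyperplanes (Corollary \ref{c:char}).

Section \ref{s:ex} shows that it does not suffice to have $\Delta$-points \emph{in} every slice. We construct a space of type $2$ where they are weakly dense in the ball (Theorem \ref{t:dense}). It has the diameter two property and the convex DLD2P of \cite{AHLP}, yet no space finitely representable in it can be renormed to have the DLD2P. A second space of type $2$ has the convex DLD2P and fails the diameter two property (Theorem \ref{t:small}).

Our conclusions are local. We do not decide here whether a space with the DLD2P must contain the infinite dimensional space $\ell_1$; see Remark \ref{r:local}.

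\section{Preliminaries}

Banach spaces are nonzero. They may be real or complex, except in Section \ref{s:ex}, where they are real. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$. A \emph{slice} of $B_X$ is a set
$$
S(f,\alpha):=\{x\in B_X:\ \re f(x)>1-\alpha\},\qquad f\in S_{X^*},\ \alpha>0 .
$$

\subsection{Diametral notions}

\begin{defin}\label{d:delta} (See \cite{AHLP, BLR2, MPR}.)
\begin{enumerate}
\item A vector $x\in S_X$ is a \emph{$\Delta$-point} if $\sup_{z\in S}\|x-z\|=2$ for every slice $S$ of $B_X$ which contains $x$.
\item $X$ has the \emph{DLD2P} if every $x\in S_X$ is a $\Delta$-point.
\item $X$ has the \emph{convex DLD2P} if $B_X$ is the closed convex hull of the $\Delta$-points.
\item $X$ has the \emph{diameter two property} (D2P) if every nonempty relatively weakly open subset of $B_X$ has diameter $2$.
\end{enumerate}
\end{defin}

\begin{fact}\label{f:IK} \cite{IK}
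$X$ has the DLD2P if and only if $\|I-P\|\ge2$ for every bounded rank one projection $P$ on $X$.
\end{fact}

It is convenient to have an approximate version of Definition \ref{d:delta}.1.

\begin{defin}\label{d:eta}
Let $\eta>0$. We say that $x\in S_X$ is \emph{$\eta$-diametral} if for every $f\in B_{X^*}$ there exists $z\in B_X$ such that
$$
\re f(z)\ge \re f(x)-\eta \qquad\text{and}\qquad \|x-z\|\ge 2-\eta .
$$
\end{defin}

\begin{remark}\label{r:eta}
The following are immediate from the definitions.
\begin{enumerate}
\item An $\eta$-diametral vector is $\eta'$-diametral for every $\eta'\ge\eta$.
\item A unit vector is a $\Delta$-point iff it is $\eta$-diametral for every $\eta>0$.
\item If $x$ is $\eta$-diametral and $x'\in S_X$, then $x'$ is $(\eta+\|x-x'\|)$-diametral. Hence the set of $\Delta$-points is norm closed.
\end{enumerate}
\end{remark}

\subsection{Type}

Let $1<p\le 2$. A normed space $X$ has \emph{type $p$ with constant $T$} if
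$$
\Big(\Ex\Big\|\sum_{i=1}^n\sigma_ix_i\Big\|^p\Big)^{1/p}\le T\Big(\sum_{i=1}^n\|x_i\|^p\Big)^{1/p}
$$
for all finite families in $X$, the $\sigma_i$ being independent uniform signs. If this holds for some $p>1$ and some $T$ then $X$ has \emph{nontrivial type}. Otherwise it has \emph{trivial type}. Type $2$ with a given constant passes to subspaces, quotients, $\ell_2$-sums, the spaces $L_2(\Omega;X)$ and pointwise limits of norms.

\begin{fact}\label{f:Pisier} \emph{(Pisier \cite{Pi})}
A Banach space has trivial type if and only if it contains a $(1+\eps)$-isomorphic copy of $\ell_1^n$ for every $n\in\N$ and every $\eps>0$.
\end{fact}

\begin{fact}\label{f:James} \emph{(James \cite{J1, J2})}
\begin{enumerate}
\item There exists a nonreflexive real Banach space $Z$ of type $2$.
\item For every nonreflexive real Banach space $Z$ there are $s_j\in 2B_Z$ and $s_i^*\in B_{Z^*}$ $(i,j\in\N)$ such that $s_i^*(s_j)=1$ for $i\le j$ and $s_i^*(s_j)=0$ for $i>j$.
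\end{enumerate}
\end{fact}

\section{$\Delta$-points and independent families}\label{s:ind}

\subsection{The splitting step}

Suppose that several functionals almost norm a vector $z$, and that one of them also almost norms a vector $h$. The next lemma replaces $z$ by a vector $z'$ which is still almost normed by all of them, while a new functional almost norms both $h$ and $-z'$.

\begin{lem}\label{l:split}
Let $0<\eps<1$ and $t:=\sqrt\eps$. Let $z,h\in B_X$ and $g_1,\dots,g_k\in B_{X^*}$ satisfy
$$
\re g_j(z)\ge1-\eps\quad(1\le j\le k),\qquad \re g_1(h)\ge 1-\eps .
$$
Assume that every $y\in S_X$ with $\|y-z\|\le3t$ is $\eps$-diametral. Then there exist $z'\in B_X$ and $\varphi\in B_{X^*}$ such that:
\begin{enumerate}
\item $\re g_j(z')\ge 1-5kt$ for every $j\le k$;
\item $\re\varphi(-z')\ge1-\eps$;
\item $\re\varphi(h)\ge1-2t$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $w:=(1-t)z+th$. Evaluating $g_1$ at $w$ we see that $1-\eps\le\|w\|\le1$. Let $y:=w/\|w\|$. Then
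$$
\|y-z\|\le\|y-w\|+\|w-z\|\le\eps+2t\le3t,
$$
so $y$ is $\eps$-diametral. The functional $g:=\frac1k\sum_jg_j$ satisfies $\re g(y)\ge1-\eps-3t\ge1-4t$. Hence there is $z'\in B_X$ with
$$
\re g(z')\ge1-5t,\qquad \|y-z'\|\ge2-\eps .
$$
The $k$ numbers $1-\re g_j(z')$ are nonnegative and their sum is at most $5kt$. This proves (1).

Choose $\varphi\in B_{X^*}$ with $\re\varphi(y-z')\ge2-\eps$. Then (2) holds, and also $\re\varphi(y)\ge1-\eps$. Therefore
$$
1-2t^2\le(1-\eps)^2\le\re\varphi(w)\le(1-t)+t\re\varphi(h),
$$
which gives (3).
\end{proof}

\subsection{Construction of independent families}

For $n\ge2$ and $0<\gamma<1$ put
\begin{equation}\label{e:eta}
C:=5\cdot2^n,\qquad L:=2^{n-1}-1,\qquad \eta(n,\gamma):=C^2\Big(\frac{\gamma}{C^2}\Big)^{2^L}.
\end{equation}

\begin{thm}\label{t:quant}
Let $n\ge2$, $0<\gamma<1$ and $f\in S_{X^*}$. Assume that every $y\in S_X$ with $\re f(y)\ge1-\gamma$ is $\eta(n,\gamma)$-diametral. Then there exist $x_1,\dots,x_n\in B_X$ such that
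\begin{equation}\label{e:l1}
\Big\|\sum_{i=1}^na_ix_i\Big\|\ge(1-\gamma)\sum_{i=1}^n|a_i|\qquad\text{for all } a_1,\dots,a_n\in\R .
\end{equation}
\end{thm}

\begin{proof}
Define $\eps_j:=C^2(\gamma/C^2)^{2^{L-j}}$ for $0\le j\le L$. Then
$$
\eta(n,\gamma)=\eps_0<\eps_1<\dots<\eps_L=\gamma,\qquad \eps_{j+1}=C\sqrt{\eps_j}.
$$
Let $\Sigma_m:=\{\sigma\in\{-1,1\}^m:\sigma_1=1\}$. For $D\subset\Sigma_m$, an \emph{$(m,D,\eps)$-system} consists of vectors $x_1,\dots,x_m,z\in B_X$ and functionals $f_\sigma$ $(\sigma\in\Sigma_m)$, $\varphi_\tau$ $(\tau\in D)$ in $B_{X^*}$, such that $f_{(1,\dots,1)}=f$ and
\begin{align}
\re f_\sigma(\sigma_ix_i)&\ge1-\eps, & \re f_\sigma(z)&\ge1-\eps &&(\sigma\in\Sigma_m,\ i\le m),\label{e:f}\\
\re \varphi_\tau(\tau_ix_i)&\ge1-\eps, & \re \varphi_\tau(-z)&\ge1-\eps &&(\tau\in D,\ i\le m).\label{e:phi}
\end{align}
A $(1,\emptyset,\eps_0)$-system is obtained by choosing $x_1=z\in B_X$ with $\re f(x_1)\ge1-\eps_0$.

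\smallskip
\noindent\textbf{Step 1:} \emph{Let $m<n$, $j<L$ and $\sigma\in\Sigma_m\setminus D$. If there is an $(m,D,\eps_j)$-system then there is an $(m,D\cup\{\sigma\},\eps_{j+1})$-system.}
\smallskip

We apply Lemma \ref{l:split} with $\eps=\eps_j$, $t=\sqrt{\eps_j}$, the vector $z$ of the given system, and
$$
h:=\frac1m\sum_{i=1}^m\sigma_ix_i .
$$
As $g_1,\dots,g_k$ take all the functionals $f_\rho$ $(\rho\in\Sigma_m)$ and $-\varphi_\tau$ $(\tau\in D)$, starting with $g_1=f_\sigma$. Thus $k\le2^m$. The inequalities required in the lemma follow from \eqref{e:f} and \eqref{e:phi}. If $y\in S_X$ and $\|y-z\|\le3t$ then, since $f=f_{(1,\dots,1)}$,
$$
\re f(y)\ge1-\eps_j-3t\ge1-Ct\ge1-\gamma .
$$
So $y$ is $\eps_0$-diametral, and hence $\eps_j$-diametral.

Let $z'$ and $\varphi$ be given by the lemma. Replace $z$ by $z'$, put $\varphi_\sigma:=\varphi$, and keep all the other data. By Lemma \ref{l:split}.3 the nonnegative numbers $1-\re\varphi(\sigma_ix_i)$ have sum at most $2mt$. Each of $\eps_j$, $5kt$ and $2mt$ is at most $Ct=\eps_{j+1}$. Therefore \eqref{e:f} and \eqref{e:phi} hold for the new data with $\eps=\eps_{j+1}$.

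\smallskip
\noindent\textbf{Step 2:} \emph{If there is an $(m,\Sigma_m,\eps)$-system then there is an $(m+1,\emptyset,\eps)$-system.}
\smallskip

Put $x_{m+1}:=z$, $f_{(\sigma,1)}:=f_\sigma$ and $f_{(\sigma,-1)}:=\varphi_\sigma$. As the new vector $z$ take $x_1$. This is allowed because every sign pattern begins with $1$.

\smallskip
\noindent\textbf{Step 3:} \emph{Conclusion.}
\smallskip

We pass from $m$ to $m+1$ by using Step 1 exactly $|\Sigma_m|=2^{m-1}$ times and then Step 2. Since $\sum_{m=1}^{n-1}2^{m-1}=L$, we arrive at an $(n,\emptyset,\gamma)$-system. In checking \eqref{e:l1} we may suppose that $a_1\ge0$. Choose $\sigma\in\Sigma_n$ with $a_i=\sigma_i|a_i|$ for all $i$. By \eqref{e:f},
$$
\re f_\sigma\Big(\sum_ia_ix_i\Big)\ge(1-\gamma)\sum_i|a_i| . \qedhere
$$
\end{proof}

\begin{thm}\label{t:main}
Let $X$ be a Banach space. If all unit vectors in some slice of $B_X$ are $\Delta$-points, then $X$ has trivial type. In particular, every space with the DLD2P contains $\ell_1^n$ almost isometrically for every $n$.
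\end{thm}

\begin{proof}
Let the slice be $S(f,\alpha)$ and fix $0<\gamma<\min\{\alpha,\frac12\}$. By Remark \ref{r:eta}.2, Theorem \ref{t:quant} applies for every $n\ge 2$. It gives $x_1,\dots,x_n\in B_X$ with $\|\sum_i\sigma_ix_i\|\ge n/2$ for all choices of signs. If $X$ had type $p>1$ with constant $T$, we would get $n/2\le Tn^{1/p}$ for every $n\ge2$, which is impossible. For the last assertion use Fact \ref{f:Pisier}.
\end{proof}

Recall that $X$ is \emph{almost transitive} if the orbits of its linear isometry group are dense in $S_X$. For such spaces one point is enough.

\begin{cor}
An almost transitive Banach space of nontrivial type has no $\Delta$-points.
\end{cor}

\begin{proof}
The set of $\Delta$-points is invariant under surjective linear isometries and is closed (Remark \ref{r:eta}.3). So it is either empty or equal to $S_X$. Now apply Theorem \ref{t:main}.
\end{proof}

\begin{remark}\label{r:local}
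Each use of Lemma \ref{l:split} replaces the error by a multiple of its square root. So the length $n$ has to be fixed before $x_1$ is chosen, even when all unit vectors are exact $\Delta$-points. This is why the proof does not produce an infinite $\ell_1$-sequence.
\end{remark}

\section{Projections onto hyperplanes}\label{s:proj}

We need a quantitative form of one implication in Fact \ref{f:IK}. The device of tilting a functional towards a support functional of $x$ goes back to \cite{IK}.

\begin{lem}\label{l:proj}
Let $0<\delta\le\frac14$. If $\|I-P\|>2-\delta$ for every bounded rank one projection $P$ on $X$, then every $x\in S_X$ is $5\sqrt\delta$-diametral.
\end{lem}

\begin{proof}
Put $s:=\sqrt\delta\le\frac12$. Let $x\in S_X$ and $f\in B_{X^*}$. Choose $g\in S_{X^*}$ with $g(x)=1$ and set $u:=g+sf$. Then $|u(x)|\ge1-s$, and $Pz:=\frac{u(z)}{u(x)}\,x$ is a rank one projection. So there exists $z\in B_X$ with
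$$
\|z-\tau x\|>2-\delta,\qquad\text{where } \tau:=\frac{u(z)}{u(x)} .
$$
After multiplying $z$ by a scalar of modulus one we have $\tau\ge0$. The triangle inequality gives $\tau>1-\delta$. Also $\tau\le\frac{1+s}{1-s}\le1+4s$. Hence
$$
\|x-z\|\ge2-\delta-|\tau-1|\ge2-5s .
$$
Since $0\le\re u(x)\le2$, we have
$$
1+s\re f(z)\ge\re u(z)=\tau\re u(x)\ge\re u(x)-2\delta=1+s\re f(x)-2s^2 .
$$
Thus $\re f(z)\ge\re f(x)-2s$.
\end{proof}

\begin{thm}\label{t:proj} \
\begin{enumerate}
\item Let $n\ge2$, $0<\gamma<1$ and $\delta:=\eta(n,\gamma)^2/25$. If every bounded projection of $X$ onto a hyperplane has norm greater than $2-\delta$, then $B_X$ contains vectors $x_1,\dots,x_n$ satisfying \eqref{e:l1}.
\item For every $1<p\le2$ and $T\ge1$ there exists $\delta(p,T)>0$ with the following property. Every Banach space of type $p$ with constant $T$ admits a projection onto a hyperplane of norm at most $2-\delta(p,T)$.
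\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma \ref{l:proj} all unit vectors are $\eta(n,\gamma)$-diametral. Apply Theorem \ref{t:quant} with an arbitrary $f\in S_{X^*}$.

(2) Choose $n$ with $n^{1-1/p}>2T$. Then no vectors in the unit ball satisfy \eqref{e:l1} with $\gamma=\frac12$. By (1) we can take $\delta(p,T):=\eta(n,\frac12)^2/25$.
\end{proof}

\begin{cor}\label{c:char}
For a Banach space $X$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ has nontrivial type.
\item There is $\delta>0$ such that every Banach space finitely representable in $X$ admits a projection onto a hyperplane of norm at most $2-\delta$.
\item No Banach space finitely representable in $X$ has the DLD2P.
\item No Banach space finitely representable in $X$ has an equivalent norm with the DLD2P.
\end{enumerate}
\end{cor}

\begin{proof}
Finite representability preserves type together with its constant, and nontrivial type is an isomorphic invariant. So (1) $\Rightarrow$ (2) follows from Theorem \ref{t:proj}.2, and (1) $\Rightarrow$ (4) from Theorem \ref{t:main}.

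(2) $\Rightarrow$ (3): Use Fact \ref{f:IK}. The implication (4) $\Rightarrow$ (3) is trivial.

(3) $\Rightarrow$ (1): If $X$ has trivial type then, by Fact \ref{f:Pisier}, $L_1[0,1]$ is finitely representable in $X$. This space has the Daugavet property (see \cite{KSSW}), and therefore the DLD2P.
\end{proof}

\section{Spaces of type 2 with many $\Delta$-points}\label{s:ex}

In this section the scalars are real. Let $c_{00}$ be the space of finitely supported sequences, with unit vectors $e_n$ and coordinate functionals $e_n^*$. Denote by $\mathcal Q$ the set of its elements with rational coordinates.

The convex sets below are modelled on the subsets of $c_0$ introduced by Argyros, Odell and Rosenthal \cite{AOR}. Sets of this kind were used for diameter two renormings by Becerra Guerrero, L\'opez-P\'erez and Rueda Zoca \cite{BLR1}. We first have to place them in a space of type $2$.

\subsection{Random forests}

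A real matrix $(\lambda_{nm})_{1\le m<n}$ will be called \emph{admissible} if $\sum_{m<n}|\lambda_{nm}|\le1$ for every $n$. It determines vectors $p_n\in c_{00}$ by the recursion
$$
p_n:=e_n+\sum_{m<n}\lambda_{nm}p_m .
$$
We represent $p_n$ as the expectation of a signed path in a random forest. Each forest is then encoded by a James sequence, using a linear ordering of its vertices, as in Bourgain's embedding of trees \cite{Bo}.

\begin{lem}\label{l:forest}
For every admissible matrix there exists a norm $|\cdot|$ of type $2$ on $c_{00}$ such that
\begin{equation}\label{e:norm}
3\|x\|_\infty\le|x|\le9\|x\|_2\quad(x\in c_{00}),\qquad |p_n|\le18\quad(n\in\N).
\end{equation}
\end{lem}

\begin{proof}
Let $Z$ be a space of type $2$ with $s_j$, $s_i^*$ as in Fact \ref{f:James}. Fix $N\in\N$. On a finite probability space $\Omega$ take independent random variables $\pi(1),\dots,\pi(N)$, where $\pi(n)\in\{0,\dots,n-1\}$ and $\pi(n)=m$ with probability $|\lambda_{nm}|$ for $1\le m<n$. They define a forest on $\{1,\dots,N\}$: the vertex $n$ is a root if $\pi(n)=0$, and otherwise it is a child of $\pi(n)$. Write $m\preceq n$ if $m=n$ or $m$ is an ancestor of $n$.

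Define signs by $\theta_n:=1$ if $n$ is a root, and $\theta_n:=\sgn(\lambda_{nl})\,\theta_l$ if $\pi(n)=l\ge1$. Let
$$
q_n:=\sum_{m\preceq n}\theta_n\theta_me_m .
$$
Then $q_n=e_n$ if $\pi(n)=0$, and $q_n=e_n+\sgn(\lambda_{nl})\,q_l$ if $\pi(n)=l\ge1$. For $l<n$ the random vector $q_l$ is independent of $\pi(n)$. Hence $\Ex q_n=e_n+\sum_{l<n}\lambda_{nl}\Ex q_l$, and by induction $\Ex q_n=p_n$.

For each point of $\Omega$, number the vertices in depth-first order. This gives a permutation $j$ of $\{1,\dots,N\}$ such that every set $\{j(n):m\preceq n\}$ is an interval of integers $[a_m,b_m]$. Put
$$
\xi_n:=\theta_ns_{j(n)}\in Z,\qquad \xi_m^*:=\theta_m\big(s^*_{a_m}-s^*_{b_m+1}\big)\in Z^* .
$$
Then $\|\xi_n\|\le2$, $\|\xi^*_m\|\le2$ and $\xi_m^*(\xi_n)=q_n(m)$. Consider the surjective operator
$$
R:L_2(\Omega;Z)\oplus_2\ell_2^N\to\R^N,\qquad R(F,v)(m):=\Ex\,\xi_m^*(F)+v(m),
$$
and let $|\cdot|_N$ be the corresponding quotient norm on $\R^N$. Its type $2$ constant does not exceed that of $Z$. From $|R(F,v)(m)|\le2\|F\|+\|v\|_2$, $R(0,v)=v$ and $R(\xi_n,0)=p_n$ we get
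$$
\tfrac13\|x\|_\infty\le|x|_N\le\|x\|_2,\qquad |p_n|_N\le2\quad(n\le N).
$$
It remains to put $|x|:=9\lim_{N,\mathcal U}|x|_N$, where $\mathcal U$ is a free ultrafilter on $\N$.
\end{proof}

\subsection{The renorming}

\begin{lem}\label{l:renorm}
Let $(\lambda_{nm})$ be admissible and let $Y$ be the completion of $c_{00}$ in a norm $|\cdot|$ which satisfies \eqref{e:norm}. Let $y_n\in c_{00}$ be supported in $\{1,\dots,n-1\}$ and satisfy
\begin{equation}\label{e:budget}
\sum_{m<n}|\lambda_{nm}|+|y_n|\le1 .
\end{equation}
Define recursively
$$
g_n:=e_n+\sum_{m<n}\lambda_{nm}g_m+y_n ,
$$
and let $K$ be the closed absolutely convex hull of $B_Y\cup\{g_n:n\in\N\}$. Then:
\begin{enumerate}
\item $K$ is the unit ball of an equivalent norm $\|\cdot\|\le|\cdot|$ on $Y$, and $e_n\to0$ weakly.
\item $\|g_n\|=\|e_n^*\|=1$ for every $n$.
\item If $g_k=g_n+e_k$ for infinitely many $k$, then $g_n$ is a $\Delta$-point of $(Y,\|\cdot\|)$. In fact, these $g_k$ converge weakly to $g_n$, and $\|g_k-g_n\|=2$ for each of them with $k>n$.
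\end{enumerate}
\end{lem}

\begin{proof}
(1) The vectors $r_n:=g_n-p_n$ satisfy $r_n=\sum_{m<n}\lambda_{nm}r_m+y_n$. By \eqref{e:budget} and induction, $|r_n|\le1$. Hence $B_Y\subset K\subset19B_Y$. By \eqref{e:norm} the formal identity $\ell_2\to Y$ is bounded, so $(e_n)$ is weakly null.

For the other assertions we use the following observation. Let $\psi$ be a linear combination of $e_1^*,\dots,e_k^*$ which is bounded by $1$ in absolute value on $B_Y$ and at $g_1,\dots,g_k$. Then $\|\psi\|\le1$. Indeed, $\psi(e_j)=0$ for $j>k$, and so by induction on $j>k$,
$$
|\psi(g_j)|\le\sum_{m<j}|\lambda_{jm}|+|y_j|\le1 .
$$
Note also that $g_j$ is supported in $\{1,\dots,j\}$, that $g_j(j)=1$, and that each $e_n^*$ is bounded by $\frac13$ on $B_Y$.

(2) The observation applies to $\psi=e_n^*$ with $k=n$, and $e_n^*(g_n)=1$.

(3) Let $k>n$ and $g_k=g_n+e_k$. The functional $\psi:=e_n^*-2e_k^*$ is bounded by $\frac13+\frac23$ on $B_Y$. For $j<k$ we have $|\psi(g_j)|=|e_n^*(g_j)|\le1$, while $\psi(g_k)=-1$. So $\|\psi\|\le1$. Since $\psi(g_n)=1$, we get $\|g_n-g_k\|=2$. The weak convergence follows from (1). Hence every slice containing $g_n$ contains such a $g_k$.
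\end{proof}

\subsection{Weakly dense $\Delta$-points}

\begin{thm}\label{t:dense}
There exists a separable Banach space $X$ of type $2$ whose $\Delta$-points are weakly dense in $B_X$. This space has the convex DLD2P and the D2P. No space finitely representable in $X$ has an equivalent norm with the DLD2P.
\end{thm}

\begin{proof}
Choose a sequence of pairs $(\lambda^n,v^n)\in\mathcal Q\times\mathcal Q$ such that $\|\lambda^n\|_1\le1$, both $\lambda^n$ and $v^n$ are supported in $\{1,\dots,n-1\}$, and every pair $(\lambda,v)\in\mathcal Q\times\mathcal Q$ with $\|\lambda\|_1\le1$ occurs infinitely often. The matrix $\lambda_{nm}:=\lambda^n(m)$ is admissible. Let $|\cdot|$ be given by Lemma \ref{l:forest}. Put $y_n:=v^n$ if $\|\lambda^n\|_1+|v^n|\le1$, and $y_n:=0$ otherwise. Let $X:=(Y,\|\cdot\|)$ be the space of Lemma \ref{l:renorm}. It is separable and has type $2$.

For every $n$ the pair $(e_n,0)$ occurs at infinitely many indices $k$, and at these indices $g_k=g_n+e_k$. So every $g_n$ is a $\Delta$-point. Next, the vectors
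$$
d=\sum_m\lambda(m)g_m+v,\qquad \lambda,v\in\mathcal Q,\quad \|\lambda\|_1+|v|\le1,
$$
are norm dense in $B_X=K$. For each of them, $g_n=d+e_n$ for infinitely many $n$. As $(e_n)$ is weakly null, the set $\{g_n:n\in\N\}$ is weakly dense in $B_X$.

The convex DLD2P now follows from Mazur's theorem. A nonempty relatively weakly open subset of $B_X$ contains some $g_n$. By Lemma \ref{l:renorm}.3 it also contains some $g_k$ with $\|g_k-g_n\|=2$. This proves the D2P. For the last assertion see Corollary \ref{c:char}.
\end{proof}

\begin{remark}
Thus in a space of type $2$ the $\Delta$-points can meet every nonempty relatively weakly open subset of the ball, although they never fill a slice of the sphere (Theorem \ref{t:main}). For related examples see L\'opez-P\'erez and Rueda Zoca \cite{LR}. For each $\eps>0$ they construct a strongly regular space in which all nonempty relatively weakly open subsets of the ball have diameter at least $2-\eps$.
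\end{remark}

\subsection{Small weakly open sets}

By \cite{BLR1}, a unit ball whose slices all have diameter $2$ may have small weakly open subsets. This remains possible when every slice contains a $\Delta$-point, even in a space of type $2$.

\begin{thm}\label{t:small}
There exists a separable Banach space $X$ of type $2$ with the convex DLD2P such that $B_X$ has nonempty relatively weakly open subsets of arbitrarily small diameter. In particular, the convex DLD2P does not imply the D2P.
\end{thm}

\begin{proof}
\textbf{Step 1:} The construction.

Give each $n\in\N$ a label $\ell(n)$, which is either a positive integer smaller than $n$ or an element of $\mathcal Q$ supported in $\{1,\dots,n-1\}$. We do this so that every positive integer and every element of $\mathcal Q$ is used infinitely often. Necessarily $\ell(1)$ is the zero vector. If $\ell(n)$ is an integer $m$, we call $n$ a child of $m$ and put $\lambda_{nm}:=1$. Otherwise we call $n$ a root. All remaining entries of the matrix are $0$. Thus $p_n$ is the indicator function of the path from $n$ to its root $\rho(n)$.

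Let $T$ be the tree with root $1$, and let $c_1,c_2,\dots$ be the children of $1$. Let $T_i$ consist of $c_i$ and all its descendants. Denote by $|\cdot|_0$ the norm given by Lemma \ref{l:forest}. For $v\in c_{00}$ supported in $\bigcup_iT_i$ put
$$
|v|_1:=\Big(\sum_i|v\mathbf 1_{T_i}|_0^2\Big)^{1/2},
$$
and for $x\in c_{00}$ define $|x|:=\inf_v\big(|x-v|_0+|v|_1\big)$, the infimum being taken over all such $v$. Then $3\|x\|_\infty\le|x|\le|x|_0$, so $|\cdot|$ satisfies \eqref{e:norm}. It has type $2$, being a quotient norm of a direct sum of two spaces of type $2$.

Put $y_n:=\ell(n)$ if $n$ is a root and $|\ell(n)|\le1$. In all other cases put $y_n:=0$. Let $X:=(Y,\|\cdot\|)$ be the space of Lemma \ref{l:renorm}. Here
$$
g_n=p_n+y_{\rho(n)}.
$$

\textbf{Step 2:} $X$ has the convex DLD2P.

Every $n$ has infinitely many children, so $\pm g_n$ are $\Delta$-points by Lemma \ref{l:renorm}.3. Every $v\in\mathcal Q$ with $|v|\le1$ is a weak limit of vectors $g_n=v+e_n$. Hence the closed convex hull of $\{\pm g_n:n\in\N\}$ contains $B_Y$, and therefore it equals $B_X$.

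\textbf{Step 3:} Small weakly open sets.

Fix $N\in\N$, put $\delta:=N^{-2}$ and consider
$$
V:=\big\{x\in B_X:\ x(1)>1-\delta,\ \ |x(c_i)-\tfrac1N|<\delta\ \ (i\le N)\big\}.
$$
This set is relatively weakly open and contains $\frac1N\sum_{i\le N}g_{c_i}$. We show that
\begin{equation}\label{e:small}
\|x-e_1\|\le\frac{60}{\sqrt N}\qquad(x\in V).
\end{equation}
By density it is enough to consider $x\in V$ of the form $x=\sum_na_ng_n+b$, where the sum is finite, $b\in Y$ and $\sum_n|a_n|+|b|\le1$. Let $a_n^+:=\max\{a_n,0\}$ and
$$
\mu:=\sum_{n\in T}a_n^+,\qquad \mu_i:=\sum_{n\in T_i}a_n^+,\qquad \nu:=\sum_{i\le N}\mu_i .
$$
We have $g_n(1)=1$ for $n\in T$ and $|g_n(1)|\le\frac13$ for $n\notin T$. Also $|b(1)|\le\frac13|b|$. Hence
$$
1-\delta<x(1)\le\mu+\tfrac13(1-\mu),
$$
and so $1-\mu<2\delta$. The vector $x':=\sum_{n\in T}a_n^+g_n$ satisfies $\|x-x'\|\le1-\mu$ and $x'(c_i)=\mu_i$. Since $\|e^*_{c_i}\|=1$, it follows that $|\mu_i-\frac1N|<3\delta$ for $i\le N$. Consequently,
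$$
1-\nu\le\frac3N,\qquad \mu_i\le\frac4N\quad(i\le N).
$$
Now put $v_i:=\sum_{n\in T_i}a_n^+(g_n-e_1)$. For $n\in T_i$ the vector $g_n-e_1=p_n-e_1$ is supported in $T_i$, and $|p_n-e_1|_0\le27$. So $|v_i|_0\le27\mu_i$, and
$$
\Big\|\sum_{i\le N}v_i\Big\|\le\Big|\sum_{i\le N}v_i\Big|_1\le27\Big(\sum_{i\le N}\mu_i^2\Big)^{1/2}\le\frac{54}{\sqrt N}.
$$
Finally, the vector $\nu e_1+\sum_{i\le N}v_i=\sum_{i\le N}\sum_{n\in T_i}a_n^+g_n$ is at distance at most $1-\nu$ from $x$, and $\|e_1\|=\|g_1\|=1$. Therefore
$$
\|x-e_1\|\le2(1-\nu)+\frac{54}{\sqrt N}\le\frac{60}{\sqrt N}.
$$
This proves \eqref{e:small}. As $N$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
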